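# A short proof of the stability of rarefaction waves for the Vlasov–Poisson–Boltzmann mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan and Liu proved that weak rarefaction waves are stable for the two-species hard-sphere Vlasov–Poisson–Boltzmann system with unequal masses, provided the charges satisfy $q_i\le 9|q_e|$. We give a short, complete proof in the same norms and for arbitrary charges. It uses one fixed Maxwellian weight, one constant-coefficient linear estimate and one entropy identity. It does not pass through the Navier–Stokes equations.

## 1. Introduction

### 1.1 The theorem

Two species $\alpha\in\{i,e\}$ have masses $m_\alpha>0$ and charges $q_i>0>q_e$. Their distributions $F_\alpha(t,x,v)$, with $x\in\mathbb R$ and $v\in\mathbb R^3$, and the field $E=-\partial_x\phi$ satisfy

$$
\partial_tF_\alpha+v_1\partial_xF_\alpha+\frac{q_\alpha}{m_\alpha}E\,\partial_{v_1}F_\alpha=\sum_\beta Q_{\alpha\beta}(F_\alpha,F_\beta),\qquad 
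\partial_xE=\rho:=\sum_\alpha q_\alpha\!\int F_\alpha\,dv. \tag{1}
$$

In centre-of-mass variables, the hard-sphere operator is

$$
Q_{\alpha\beta}(f,g)=\frac{\sigma^2}{2}\iint_{\mathbb R^3\times S^2}|v-v_*|\,\big[f(v')g(v_*')-f(v)g(v_*)\big]\,dv_*\,d\omega ,
$$

where $m_\alpha v'+m_\beta v_*'=m_\alpha v+m_\beta v_*$ and $v'-v_*'=|v-v_*|\omega$.

A *bi-Maxwellian* has components $n_\alpha(m_\alpha/2\pi\theta)^{3/2}e^{-m_\alpha|v-u|^2/2\theta}$, with Boltzmann's constant absorbed in $\theta$. It is *neutral* if $\sum q_\alpha n_\alpha=0$. Its sound speed is $c_{\rm s}=(5\theta\sum n_\alpha/3\sum m_\alpha n_\alpha)^{1/2}$.

Fix a neutral bi-Maxwellian $M_-$ with $u_2=u_3=0$. Along the 3-rarefaction curve of the quasineutral Euler system through $M_-$, the quantities $n_\alpha\theta^{-3/2}$, $u_1-3c_{\rm s}$, $u_2$ and $u_3$ are constant. Write this curve as $M_s$, where $s=u_1+c_{\rm s}$.

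The end states of the wave are $M_-=M_{w_-}$ and $M_{w_+}$, with $w_+=w_-+2\delta$. Thus $\delta>0$ is comparable to the wave strength. Let $w^R(t,x)$ be $x/t$ truncated to $[w_-,w_+]$, and let $w^\kappa$ solve

$$w_t+ww_x=0,\qquad w(0,x)=w_-+\delta(1+\tanh\kappa x).$$

The centred wave is $M^R=M_{w^R}$. The smooth wave used by Duan and Liu is $M^r=M_{w^1}$.

Let $M_*$ be a constant bi-Maxwellian with velocity $(u_*,0,0)$ and temperature $\theta_*$. Let $\Gamma$ be the set of multi-indices in $(t,x,v)$ of order at most two that contain at most one time derivative. Put

$$
\|f\|_Y^2=\sum_{\gamma\in\Gamma}\sum_\alpha\iint\frac{|\partial^\gamma f_\alpha|^2}{M_{*\alpha}}\,dv\,dx,\qquad 
\|E\|_Y^2=\|E\|_{H^2}^2+\|\partial_tE\|_{H^1}^2 .
$$

A *solution* is a pair $(F,E)$ satisfying (1) such that $F-M^r$ and $E$ are continuous in time in these norms. Conservation of charge and square integrability give Ampère's law

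$$\partial_tE=-j,\qquad j:=\sum_\alpha q_\alpha\int v_1F_\alpha\,dv. \tag{2}$$

Time derivatives at $t=0$ are computed from (1) and (2).

**Theorem.** *Fix the masses, the charges, $\sigma$ and $M_-$. There are $\epsilon_*,C_0>0$ with the following property. Let the parameters of $M_*$ be within $\epsilon_*$ of those of $M_-$. Let the initial data satisfy $F_0\ge0$, $\partial_xE_0=\rho(F_0)$ and*

$$\big(\|F-M^r\|_Y^2+\|E\|_Y^2\big)\big|_{t=0}+\delta\le\epsilon_0^2,\qquad\epsilon_0\le\epsilon_* .$$

*Then (1) has a unique global solution. It satisfies $F\ge0$,*

$$\sup_{t\ge0}\big(\|F-M^r\|_Y^2+\|E\|_Y^2\big)\le C_0\epsilon_0^2, \tag{3}$$

$$\lim_{t\to\infty}\ \sup_x\Big(\sum_\alpha\int\frac{|F_\alpha-M^R_\alpha|^2}{M_{*\alpha}}\,dv+E^2\Big)=0. \tag{4}$$

This is Theorem 1.1 of Duan and Liu [DL1] without the hypothesis $q_i\le9|q_e|$.

One point in their formulation needs correcting. They list the limits $\phi(t,\pm\infty)=\phi_\pm$ among the data and assume $\phi_+=\phi_-$. Their norms and estimates involve only $\partial_x\phi$. But $\partial_x\phi\in L^2$ is already determined by $F$, so the jump of $\phi$ cannot also be prescribed for $t>0$. Section 6 gives admissible data for which the jump starts at zero and does not stay there.

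We therefore read $\phi_+=\phi_-$ as a hypothesis on the initial data, and our proof does not need it. By uniqueness, any solution that satisfies it for all time is the one constructed here.

### 1.2 Previous results, and what is new

Guo [Gu] proved the stability of global Maxwellians for the Vlasov–Poisson–Boltzmann system. Liu, Yang, Yu and Zhao [LYYZ] proved the stability of rarefaction waves for the Boltzmann equation, using the macro–micro decomposition of [LYY].

With a self-consistent field, Duan and Liu treated one kinetic species [DL2] and then the mixture (1) [DL1]. Li, Wang, Yang and Zhong [LWYZ] treated equal masses and opposite charges by working with $F_i\pm F_e$, and [LWW] extends this to composite waves. For unequal masses I know of no proof other than [DL1].

The proofs in [DL1] and [LWYZ] rewrite the moment equations as a system of Navier–Stokes type. The proof in [DL1] also uses:

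- two families of macroscopic projections;
- energy estimates with both a local and a global Maxwellian weight;
- time-integrability of the derivatives in $t$ and $v$;
- the minors of a $4\times4$ matrix, which produce the condition $q_i\le9|q_e|$.

It estimates more than forty groups of terms and omits local existence.

The proof below needs none of these devices. It rests on three observations.

1. After subtracting a corrector that carries no current, the perturbation solves the system linearized at a *constant* state, with small sources. So does its $x$-derivative. The only term that is not small is removed by using the relative entropy as the energy of the fluid part.
2. A scalar weight gives the entropy production of the wave the right sign for all masses and charges. No matrix has to be computed.
3. Derivatives in $t$ and $v$ need only be bounded, not integrable in time. They are recovered at the end from one damped inequality.

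Besides removing the restriction on the charges, we obtain an a priori bound that is linear in $\delta$, where [DL1] has $\delta^{1/6}$. This is why $C_0$ is independent of $\epsilon_0$.

Several ingredients are borrowed. The Burgers profile is from [MN]. The splitting around the local Maxwellian and the use of a corrector are from [LYY, LYYZ]. Relative entropy is due to Dafermos and DiPerna [Da, Di]. The weight is of Goodman's type [Go]; see [MZ] for relaxation shocks and [CFK] for a weighted relative entropy for inviscid rarefactions. Lemma 5 is a compensating-function estimate in the tradition of [Ka, DS, DMS]. The derivative estimates and the iteration follow the pattern of [Gu].

Apart from the elementary symmetries of collisions and the method of characteristics, the only result we quote is the classical spectral gap for a single hard-sphere gas.

## 2. Preliminaries

### 2.1 Normalization and notation

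Let $\vartheta=\sqrt{\theta_*}$. Replace $F$ by $\vartheta^3F(t/\vartheta,\,x+u_*t/\vartheta,\,(u_*,0,0)+\vartheta v)$. Change variables in $E$ in the same way, and divide $E$ and both charges by $\vartheta$. This preserves the form of (1) and of the waves, and changes the norms and $\delta$ by bounded factors. So we may assume $u_*=0$ and $\theta_*=1$.

Changing the densities of $M_*$ also gives equivalent norms. We may thus replace $M_*$ by the neutral bi-Maxwellian

$$\mu_\alpha=n_{\alpha-}(m_\alpha/2\pi)^{3/2}e^{-m_\alpha|v|^2/2},$$

where $n_{\alpha-}$ are the densities of $M_-$. Constants $C,c>0$ depend only on the data fixed in the theorem. In particular, they are uniform in the bounded factor $\vartheta^{-1}$ now carried by the charges. We use a small parameter $\epsilon\ge\max(\epsilon_*,\delta)$, to be fixed later.

Functions of $v$ are pairs indexed by the species, and products are taken componentwise. From now on, integration in $v$ of a pair includes the sum over species. Put

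$$\langle f,g\rangle=\int\frac{fg}{\mu}\,dv,\qquad |f|_0^2=\langle f,f\rangle,\qquad |f|_\pm^2=\langle(1+|v|)^{\pm1}f,f\rangle .$$

The corresponding spaces are $X$ and $X_\pm$. After integration in $x$ we write $(\cdot,\cdot)$, $\|\cdot\|$ and $\|\cdot\|_\pm$. For scalar functions, $\|\cdot\|$ is the $L^2_x$ norm. The norms $Y_\pm$ are defined like $Y$, using $\|\cdot\|_\pm$. We often use $\|h\|_\infty^2\le\|h\|\,\|\partial_xh\|$, which also holds for Hilbert-valued $h$.

The collision invariants form the six-dimensional space

$$\Psi=\{\psi:\ \psi_\alpha=A_\alpha+m_\alpha(B\cdot v+B'|v|^2)\}.$$

Let $P$ be the orthogonal projection of $X$ onto $\mathcal K=\mu\Psi$, and let $f^\perp=f-Pf$. The bi-Maxwellians near $\mu$ are the functions $\mu e^\psi$ with $\psi\in\Psi$ small. They depend smoothly on $\psi$ as elements of $X$, even after applying $v$-derivatives and polynomial weights. In all these norms, $M_s-\mu=O(\epsilon)$ for $s\in[w_-,w_+]$.

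Write $T=\partial_t+v_1\partial_x$ and $D=(q/m)\partial_{v_1}$. Then

$$\rho(f)=\langle f,q\mu\rangle,\quad j(f)=\langle f,qv_1\mu\rangle,\quad D\mu=-qv_1\mu,\quad |PDf|_0\le C\big(|\rho(f)|+|j(f)|\big). \tag{5}$$

The last bound holds because $\int\psi\,Df\,dv=-B_1\rho(f)-2B'j(f)$.

A bi-Maxwellian $M$ has $j=u_1\rho$, so $PDM=0$ if $M$ is neutral. In particular $qv_1\mu\perp\mathcal K$, and therefore $j(f)=j(f^\perp)$.

### 2.2 The collision operator

Split $\sum_\beta Q_{\alpha\beta}(f_\alpha,g_\beta)$ into gain and loss as $Q^+(f,g)-f\,\nu[g]$, where $\nu[g]=2\pi\sigma^2\sum_\beta|\cdot|*g_\beta$. Let $Q(f,g)$ be the symmetrization of this bilinear map, and put $L=2Q(\mu,\cdot)$. The kinetic equation becomes

$$TF+EDF=Q(F,F).$$

We have $PQ=0$, and $Q(M,M)=0$ for every bi-Maxwellian $M$. The operators $Q$, $Q^+$ and $\nu$ commute with translations in $v$, so Leibniz's rule applies to $v$-derivatives.

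**Lemma 1.**

(a) *$|Q^+(f,g)|_0\le C|f|_0|g|_0$ and $|\nu[g](v)|\le C(1+|v|)|g|_0$. Hence*
$$|Q(f,g)|_-\le C\big(|f|_+|g|_0+|f|_0|g|_+\big).$$

(b) *$L$ is symmetric, vanishes on $\mathcal K$, and satisfies $-\langle Lf,f\rangle\ge c|f^\perp|_+^2$.*

Related gain estimates without loss of weight appear in [GPV, HJKL]. The argument for (b) follows [DJMZ, BD].

*Proof.* (a) The bound on $\nu$ is Cauchy–Schwarz. Put $\hat f=f_\alpha/\sqrt{\mu_\alpha}$ and $\hat g=g_\beta/\sqrt{\mu_\beta}$. Since $\mu_\alpha(v')\mu_\beta(v_*')=\mu_\alpha(v)\mu_\beta(v_*)$, Cauchy–Schwarz also gives

$$\frac{Q^+_{\alpha\beta}(f_\alpha,g_\beta)^2}{\mu_\alpha}\le C\iint|v-v_*|^2\sqrt{\mu_\beta(v_*)}\;\hat f(v')^2\hat g(v_*')^2\,dv_*\,d\omega .$$

Integrate in $v$ and exchange the pre- and post-collisional variables. It remains to bound $|v-v_*|^2\int\sqrt{\mu_\beta(v_*')}\,d\omega$ uniformly in $v$ and $v_*$. Up to a constant, this is the surface integral of a fixed Gaussian over a sphere. Such integrals are uniformly bounded, because the part of any sphere inside a ball of radius $R$ has area at most $4\pi R^2$.

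(b) For $f=\mu\varphi$, the usual symmetrization shows that $-L$ is the symmetric operator with quadratic form $\sum_{\alpha,\beta}\mathcal B_{\alpha\beta}$, where

$$\mathcal B_{\alpha\beta}(f)=\frac{\sigma^2}{8}\iiint|v-v_*|\,\mu_\alpha(v)\mu_\beta(v_*)\big[\varphi_\alpha(v')+\varphi_\beta(v'_*)-\varphi_\alpha(v)-\varphi_\beta(v_*)\big]^2 .$$

Each $\mathcal B_{\alpha\beta}$ vanishes on $\mathcal K$ and is at most $C|f|_+^2$. Let $\pi$ project each component orthogonally onto $\mu_\alpha\operatorname{span}\{1,v,|v|^2\}$. The single-species spectral gap (Hilbert, Grad; see [Mo]), applied to each species, states that

$$\mathcal B_{ii}(f)+\mathcal B_{ee}(f)\ge c|f-\pi f|_+^2 .$$

Suppose that $f=\pi f$ and $\mathcal B_{ie}(f)=0$. Subtracting an element of $\mathcal K$, we may assume $\varphi_i=0$. Then $\varphi_e(v_*')=\varphi_e(v_*)$ in every collision. A head-on collision can take $v_*$ to any velocity, so $\varphi_e$ is constant and $f\in\mathcal K$.

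Thus $\mathcal B_{ie}$ is positive definite on the finite-dimensional space $\operatorname{ran}\pi\cap\mathcal K^\perp$. For $f\perp\mathcal K$ this gives

$$|\pi f|_+^2\le C\mathcal B_{ie}(\pi f)\le C\mathcal B_{ie}(f)+C|f-\pi f|_+^2 ,$$

and (b) follows. ∎

When $\partial^\gamma$, $\gamma\in\Gamma$, is applied to a product, one factor receives at most one derivative. That factor can be put in $L^\infty_x$. Hence

$$
\begin{gathered}
\|Q^+(f,g)\|_Y\le C\|f\|_Y\|g\|_Y,\qquad \|Q(f,f)\|_{Y_-}\le C\|f\|_Y\|f\|_{Y_+},\\
\|[\partial^\gamma,ED]f\|\le C\|E\|_Y\|f\|_Y .
\end{gathered}\tag{6}
$$

### 2.3 The wave

Along a rarefaction curve, $n_\alpha'/n_\alpha=3\theta'/2\theta=u_1'/c_{\rm s}$ and $u_1-s=-c_{\rm s}$. These relations say that the parameters of $M_{x/t}$ solve the Euler equations. With $\ell_s=\partial_s\log M_s\in\Psi$, this reads

$$\int\psi\,(v_1-s)\,\ell_sM_s\,dv=0\qquad\text{for all }\psi\in\Psi. \tag{7}$$

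**Lemma 2.** *Let $0<\kappa,\delta\le1$ and $w=w^\kappa$. Put $b(t)=\delta\kappa/(1+\delta\kappa t)$ and $\varpi=w_x^2+|w_{xx}|+|w_{xxx}|$. Then*

$$0<w_x\le b,\qquad \|w_x\|\le2\delta,\qquad\|\varpi\|_{L^1}+\|\varpi\|_{L^\infty}\le Cb,\qquad\|w-w^R\|_{L^1}\le C\delta/\kappa .$$

*Proof.* Let $p(y)=\delta\kappa\operatorname{sech}^2\kappa y$ and $J=1+tp$. At the point $x=y+tw(0,y)$ we have $dx=J\,dy$ and

$$w_x=p/J,\qquad w_{xx}=p'/J^3,\qquad w_{xxx}=p''/J^4-3t(p')^2/J^5 .$$

So $0<w_x\le b$. Together with $\int w_x\,dx=2\delta$, this gives the bounds on $w_x^2$.

Next, $|w_{xx}|+|w_{xxx}|\le C\kappa p/J^3\le Cb$. Since $p$ is comparable to $z=\delta\kappa e^{-2\kappa|y|}$,

$$\int\kappa pJ^{-2}\,dy\le C\int_0^{\delta\kappa}\frac{dz}{(1+tz)^2}=Cb .$$

Finally, the level $s$ travels at speed $s$ for both $w$ and $w^R$. The area between their graphs is therefore constant in time. ∎

**From now on** we use the wider profile $\kappa=\delta$:

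$$w=w^\delta,\qquad b=(t+\delta^{-2})^{-1},\qquad\bar M=M_w,\qquad f=F-\bar M,\qquad N=\|f\|_Y+\|E\|_Y .$$

Lemma 2 gives $\|w^1-w\|^2\le2\delta\|w^1-w\|_{L^1}\le C\delta$. With the derivative bounds and (7), we obtain

$$\|M^r-\bar M\|_Y^2\le C\delta,\qquad T\bar M=w_x(v_1-w)\ell_w\bar M,\qquad PT\bar M=0,\qquad\|T\bar M\|_Y\le C\delta. \tag{8}$$

Also $\rho(\bar M)=j(\bar M)=0$.

### 2.4 The energy inequality for transport

Let $E$ be continuous, bounded and Lipschitz in $x$. Then $T+ED$ has a global measure-preserving flow.

Suppose that $(T+ED)h=S$, with $h\in L^2_{t,x}X_+$, $S\in L^2_{t,x}X_-$ and $\|h(0)\|<\infty$. We have $(T+ED)(h^2/\mu)=(2hS+Eqv_1h^2)/\mu$. Integrating along the flow shows that $h$ is continuous in $t$ with values in $L^2_xX$, and that

$$\tfrac12\tfrac{d}{dt}\|h\|^2\le(S,h)+C\|E\|_\infty\|h\|_+^2 . \tag{9}$$

This justifies the top-order energy estimates below.

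## 3. Three lemmas

The residual $T\bar M$ has size $w_x$, which is not square integrable in $(t,x)$. We cancel it with a corrector. The field part of the corrector is chosen so that no current is created.

**Lemma 3 (corrector).** *For small $\epsilon$ there are $\bar G(t,x,v)$ and $\bar E(t,x)$ such that*

$$T\bar M+\bar ED\bar M=2Q(\bar M,\bar G),\qquad P\bar G=0,\qquad j(\bar G)=0, \tag{10}$$

$$|\bar G|_++|\bar E|\le Cw_x,\qquad|\partial\bar G|_++|\partial\bar E|\le C\varpi\quad(\partial=\partial_t,\partial_x).$$

*Proof.* By Lemma 1 and Lax–Milgram, $L$ is an isomorphism from $X_+\cap\ker P$ to $X_-\cap\ker P$. So is $L_s=2Q(M_s,\cdot)=L+O(\epsilon)$.

Both $(v_1-s)\ell_sM_s$ and $DM_s$ lie in $\ker P$, by (7) and by neutrality. For a number $\widehat E_s$, put

$$\widehat G_s=L_s^{-1}\big[(v_1-s)\ell_sM_s+\widehat E_s\,DM_s\big].$$

With $h=L^{-1}D\mu$, (5) gives

$$j(L_s^{-1}DM_s)=j(h)+O(\epsilon)=-\langle h,Lh\rangle+O(\epsilon)\ge c .$$

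Hence exactly one $\widehat E_s$ makes $j(\widehat G_s)=0$. The pair $(\widehat G_s,\widehat E_s)\in X_+\times\mathbb R$ and its $s$-derivative are bounded. Take $\bar G=w_x\widehat G_w$ and $\bar E=w_x\widehat E_w$. ∎

The next two lemmas use Finsler's lemma, which follows from compactness of the unit sphere:

> (F) Let $B_1\ge0$ and $B_2$ be quadratic forms on a finite-dimensional space. If $B_2>0$ at every nonzero vector where $B_1$ vanishes, then $kB_1+B_2$ is positive definite for large $k$.

Let $s_0>0$ be the sound speed of $\mu$. Let $\ell$ be the value of $\ell_s$ at $s=s_0$ for the rarefaction curve through $\mu$. For our wave, $w=s_0+O(\epsilon)$ and $\ell_w=\ell+O(\epsilon)$ in $\Psi$.

**Lemma 4 (sign).** *There is $k>0$ such that*
$$B(\psi)=\int(v_1-s_0)(\ell-k)\,\psi^2\mu\,dv$$
*is positive definite on $\Psi$.*

*Proof.* Give $\Psi$ the inner product of $L^2(\mu\,dv)$. The form $\int v_1\psi^2\mu\,dv$ vanishes on the hyperplane of invariants that are even in $v_1$. It therefore has at most one positive eigenvalue, counted with multiplicity. By (7), $s_0>0$ is an eigenvalue with eigenvector $\ell$. Hence $B_1(\psi)=\int(s_0-v_1)\psi^2\mu\,dv$ is nonnegative and vanishes only on $\mathbb R\ell$.

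Now differentiate (7) in $s$, along the curve through $\mu$:

$$\int\psi\,(v_1-s)(\ell_s^2+\partial_s\ell_s)M_s\,dv=\int\psi\,\ell_sM_s\,dv .$$

Take $s=s_0$ and $\psi=\ell$. The term containing $\partial_s\ell_s\in\Psi$ vanishes by (7). Thus

$$\int(v_1-s_0)\ell^3\mu\,dv=\int\ell^2\mu\,dv>0 .$$

Apply (F) with $B_2(\psi)=\int(v_1-s_0)\ell\,\psi^2\mu\,dv$. ∎

The last lemma concerns the system linearized at $\mu$:

$$Tg-\mathsf E\,qv_1\mu-Lg=R_1,\qquad\partial_t\mathsf E+j(g)=R_2,\qquad\partial_x\mathsf E-\rho(g)=R_3. \tag{11}$$

**Lemma 5 (fluid dissipation).** *There is a quadratic functional $I$, with $|I[g,\mathsf E]|\le C(\|g\|^2+\|\partial_xPg\|^2+\|\mathsf E\|^2)$, such that every solution of (11) with $g\in H^1_{t,x}(X_+)$ and $\mathsf E\in H^1_{t,x}$ satisfies*

$$\tfrac{d}{dt}I+c\big(\|\partial_xPg\|^2+\|\mathsf E\|^2+\|\rho(g)\|^2\big)\le CK^2,$$

*where $K=\|g^\perp\|_++\|\partial_xg^\perp\|_++\|R_1\|_-+\|R_2\|+\|R_3\|$.*

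*Proof.* Put $Z=\partial_xPg-\mathsf E\,q\mu$, which takes values in $\mathcal K$. By (11),

$$\|\partial_tg+v_1Z\|_-+\|\partial_t\mathsf E\|\le CK .$$

Define

$$I_1=(g^\perp,v_1Z),\qquad I_2=\int\langle g,mv_1\mu\rangle\,\partial_x\langle g,\mu\rangle\,dx .$$

Differentiating and integrating by parts in $x$ gives

$$
\begin{aligned}
I_1'&=(\partial_tg,(v_1Z)^\perp)-(\partial_xg^\perp,v_1P\partial_tg)-\int\partial_t\mathsf E\;j(g^\perp)\,dx\\
&=-\int B_1(Z)\,dx+O(K\|Z\|+K^2),
\end{aligned}
$$

where $B_1(Z)=|(v_1Z)^\perp|_0^2$. Since $q\mu$ is orthogonal to $\mu$ and to $mv_1\mu$, we find in the same way that $I_2'=-\int B_2(Z)\,dx+O(K\|Z\|)$, where

$$B_2(Z)=\langle v_1Z,mv_1\mu\rangle\langle Z,\mu\rangle-\langle Z,mv_1\mu\rangle\langle v_1Z,\mu\rangle .$$

If $\psi$ and $v_1\psi$ both lie in $\Psi$, comparing coefficients shows that $\psi$ is a multiple of $m=(m_i,m_e)$. So $B_1$ vanishes only on $\mathbb R\,m\mu$. On that line $B_2$ is positive, since

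$$B_2(m\mu)=\int m^2v_1^2\mu\,dv\int m\mu\,dv>0 .$$

By (F), $I=k'I_1+I_2$ satisfies $I'+c\|Z\|^2\le CK^2$ for large $k'$.

Finally, integrating by parts and using the third equation of (11),

$$\|Z\|^2=\|\partial_xPg\|^2+|q\mu|_0^2\|\mathsf E\|^2+2\int\rho(g)\big(\rho(g)+R_3\big)\,dx .$$

The last term is at least $\|\rho(g)\|^2-\|R_3\|^2$. ∎

## 4. The a priori estimate

**Proposition 6.** *There are $\epsilon,C>0$ with the following property. Let $\epsilon_*,\delta\le\epsilon$, and let a solution on $[0,t_1]$ satisfy $N\le\epsilon$ and $f\in L^2_tY_+$. Then*

$$\sup_{[0,t_1]}N^2+\int_0^{t_1}\|\partial_xf\|^2\,dt\le C\big(N(0)^2+\delta\big).$$

*Proof.*

**Step 1: decomposition.** The map $\mu\psi\mapsto P(\mu e^\psi)$ from $\mathcal K$ to $\mathcal K$ has the identity as its derivative at $0$. So there is a unique bi-Maxwellian $M$ near $\mu$ with $PM=PF$. Define

$$U=Pf,\qquad\lambda=\log(M/\bar M)\in\Psi,\qquad G=F-M-\bar G,\qquad\tilde E=E-\bar E,$$

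$$g=U+G,\qquad r=f-g=(M-\bar M-U)+\bar G .$$

Then $PG=Pr=0$ and $\rho(g)=\rho$. Also $j=j(G)+u_1\rho$, where $u_1=O(\epsilon)$ is the velocity of $M$.

Both $M$ and $\mu\log(M/\mu)$ are smooth functions of $PF=P\bar M+U$, and both have the identity as derivative at $\mu$. By the mean value theorem and the chain rule, each of $\Delta=M-\bar M-U$ and $\Delta=\lambda\mu-U$ satisfies

$$|\Delta|_+\le C\epsilon|U|_0,\qquad|\partial\Delta|_+\le C\epsilon|\partial U|_0+Cb|U|_0\qquad(\partial=\partial_t,\partial_x). \tag{12}$$

Define the microscopic dissipation $d_\perp$, the full dissipation $d$, and the size $\eta$ of acceptable errors by

$$d_\perp^2=\|G\|_+^2+\sum_{l=1}^2\|\partial_x^lf^\perp\|_+^2,\qquad d^2=\|G\|_+^2+\sum_{l=1}^2\|\partial_x^lf\|_+^2+\|\tilde E\|^2+\|\rho\|^2,$$

$$\eta=\epsilon d+b .$$

Applying $P$ to the kinetic equation gives the conservation laws

$$\partial_tU=-Pv_1\partial_xf-E\,PDf. \tag{13}$$

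From (5), (12), (13), Lemmas 2 and 3, and $\partial_xE=\rho$, we read off

$$
\begin{gathered}
\|G\|\le C\epsilon,\qquad\|f\|_+\le C(\epsilon+d),\qquad\|E\|_\infty\le C(d+b),\\
\|\partial_xE\|_{H^1}+\|j\|+\|\partial_tU\|\le Cd,\qquad\|\partial_tr\|_++\|\partial_xr\|_+\le C\eta .
\end{gathered}\tag{14}
$$

**Step 2: the sources are small.** Since $Q(F,F)=Q(F+\bar M,f)$, the pair $(f,E)$ solves (11) with sources $(S,0,0)$, where

$$S=Q(F+\bar M-2\mu,f)-ED(F-\mu)-T\bar M .$$

We also have $Q(F,F)=Q(F+M,G+\bar G)$. Subtracting (10) from the kinetic equation shows that $(g,\tilde E)$ solves (11) with

$$
\begin{aligned}
R_1&=Q(F+M-2\mu,G)+Q(F+M-2\bar M,\bar G)-\tilde ED(F-\mu)-\bar EDf-Tr,\\
R_2&=-u_1\rho-\partial_t\bar E,\qquad R_3=-\partial_x\bar E .
\end{aligned}
$$

We claim that

$$\|R_1\|_-+\|R_2\|+\|R_3\|+\|\partial_xS\|_-+\|\partial_x^2S+ED\partial_x^2f\|_-\le C\eta. \tag{15}$$

Lemmas 2 and 3 and (14) bound $R_2$, $R_3$, $Tr$, $\partial_xT\bar M$ and $\partial_x^2T\bar M$. After expansion, every other term has one of four forms.

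- $Q(h,h')$, with $h\in\{f,\partial_xf,M-\mu,\bar M-\mu,\partial_x\bar M\}$ and $h'\in\{G,\partial_xf,\partial_x^2f\}$. Here $\sup_x|h|_0\le C\epsilon$ and $\sup_x|h|_+\le C(\epsilon+d)$, while $\|h'\|_+\le d$ and $\|h'\|\le C\min(\epsilon,d)$. Lemma 1(a) gives the bound $C\epsilon d$.
- $Q(h,h')$, with $h\in\{\bar G,\partial_x\bar M,\partial_x^2\bar M\}$ and $h'\in\{f,M-\bar M\}$. Here $\sup_x|h|_+\le Cb$. The bound is $Cb(\epsilon+d)\le C\eta$, because $b\le\epsilon$.
- One of $\tilde E,\partial_xE,\partial_x^2E$ times $D(F-\mu)$. The first factor is $O(d)$ in $L^2_x$, and the second is $O(\epsilon)$ in $L^\infty_xX$.
- One of $\bar E,E,\partial_xE$ times one of $Df,D\partial_xF,D\partial_x^2\bar M$. The first factor is $O(d+b)$ in $L^\infty_x$, and the second is $O(\epsilon)$ in $L^2_xX$.

This proves (15).

**Step 3: the quadratic energy.** Pair the equation for $g$ with $G=g^\perp$. For $l=1,2$, pair the equation for $\partial_x^lf$ with $\partial_x^lf$.

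In each case, the second equation of (11) turns the linear field term into a time derivative, up to $\int\tilde ER_2\,dx$ in the first case. By (9), the term $ED\partial_x^2f$ costs at most $C\epsilon d^2$. Lemma 1(b) and (15) therefore give

$$\mathcal E_1'+c\,d_\perp^2\le-(v_1\partial_xU,G)+C\eta d, \tag{16}$$

where

$$2\mathcal E_1=\|G\|^2+\|\tilde E\|^2+\sum_{l=1}^2\big(\|\partial_x^lf\|^2+\|\partial_x^lE\|^2\big).$$

**Step 4: the entropy.** Take $k$ from Lemma 4, and put

$$a=e^{k(w-w_-)}=1+O(\epsilon),\qquad\mathfrak h=M\lambda-M+\bar M,\qquad\mathcal E_0=\iint a\,\mathfrak h\,dv\,dx .$$

Since $\mathfrak h=(\lambda e^\lambda-e^\lambda+1)\bar M$, Taylor's formula in $\Psi$ and (12) show that $\mathcal E_0$ is comparable to $\|U\|^2$. Direct differentiation gives

$$T\mathfrak h=\lambda\,TM-(e^\lambda-1)\,T\bar M,\qquad Ta=k\,a\,w_x(v_1-w).$$

By (8), $\int\lambda\,T\bar M\,dv=0$. Hence

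$$\mathcal E_0'=\iint a\lambda\,TM\,dv\,dx-\int a\,w_x\,\mathcal J\,dx,$$

where

$$\mathcal J=\int(v_1-w)\Big[(e^\lambda-1-\lambda)\,\ell_w-k\,(\lambda e^\lambda-e^\lambda+1)\Big]\bar M\,dv=\tfrac12B(\lambda)+O\big(\epsilon|\lambda\mu|_0^2\big).$$

By Lemma 4, $\mathcal J\ge0$ for small $\epsilon$. Since $w_x>0$, we may discard this term.

Next, $M=F-G-\bar G$. The invariant $\lambda$ annihilates $Q(F,F)$, $\partial_tG$ and $\partial_t\bar G$. Therefore

$$\iint a\lambda\,TM\,dv\,dx=\big(v_1\partial_x(a\lambda\mu),G\big)-\big(a\lambda\mu,v_1\partial_x\bar G\big)-\big(a\lambda\mu,E\,PDf\big).$$

By (12), the first term equals $(v_1\partial_xU,G)+O(\eta d)$. The second is at most

$$C\sup_x|U|_0\,\|\varpi\|_{L^1}\le Cb\|U\|^{1/2}d^{1/2}.$$

By (5) and (14), the third is at most $C\epsilon(d+b)d\le C\eta d$. Thus

$$\mathcal E_0'\le(v_1\partial_xU,G)+C\eta d+Cb\|U\|^{1/2}d^{1/2}. \tag{17}$$

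**Step 5: closing the estimate in $x$.** The terms $(v_1\partial_xU,G)$ in (16) and (17) cancel.

Apply Lemma 5 to $(g,\tilde E)$ and to $(\partial_xf,\partial_xE)$. In both cases $K\le C(d_\perp+\eta)$, by (14), (15) and $\partial_xG=\partial_xf^\perp-\partial_xr$. The two applications control all of $d$ that is missing from $d_\perp$.

Fix a small $\tau>0$, independent of $\epsilon$, and put

$$\mathcal E=\mathcal E_0+\mathcal E_1+\tau\big(I[g,\tilde E]+I[\partial_xf,\partial_xE]\big).$$

Then $\mathcal E$ is comparable to $\mathcal E_0+\mathcal E_1$, and

$$\mathcal E'+c\,d^2\le C(\eta d+\eta^2)+Cb\,\mathcal E^{1/4}d^{1/2}.$$

For small $\epsilon$, Young's inequality gives

$$\mathcal E'+c\,d^2\le Cb^2+Cb^{4/3}\mathcal E^{1/3}.$$

We have $\int_0^\infty b^2\,dt=\delta^2$ and $\int_0^\infty b^{4/3}\,dt=3\delta^{2/3}$. Integrating and using Young's inequality once more, we get

$$\sup\mathcal E+\int_0^{t_1} d^2\,dt\le C(\mathcal E(0)+\delta).$$

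Let $\mathcal X=\sum_{l=0}^2(\|\partial_x^lf\|^2+\|\partial_x^lE\|^2)$. Since $\|r\|+\|\bar E\|\le C\epsilon\|U\|+C\delta$, the quantities $\mathcal E+\delta$ and $\mathcal X+\delta$ are comparable. We have proved

$$\sup\mathcal X+\int_0^{t_1}d^2\,dt\le C\big(N(0)^2+\delta\big). \tag{18}$$

**Step 6: derivatives in $t$ and $v$.** By (2), $\|E\|_Y^2\le C\mathcal X$. Since $\partial_v\Psi\subset\Psi$, integration by parts gives $|P\partial_vh|_0\le C|Ph|_0$. Together with (13), this yields $\|P\partial^\gamma f\|^2\le C\mathcal X$ for every $\gamma\in\Gamma$.

Apply $\partial^\gamma$ to the equation

$$(T+ED-L)f=Q(f,f)+2Q(\bar M-\mu,f)-ED\bar M-T\bar M .$$

By Lemma 1(a), (6) and (8), the derivative of the right side and the commutator with $ED$ have $\|\cdot\|_-$ norm at most $C(\epsilon\|f\|_{Y_+}+\mathcal X^{1/2}+\delta)$.

Let $n(\gamma)$ be the number of $v$-derivatives in $\gamma$. We have $[\partial_{v_1},T]=\partial_x$ and $[\partial_v,L]=2Q(\partial_v\mu,\cdot)$. So the remaining commutators involve only $\gamma'\in\Gamma$ with $n(\gamma')<n(\gamma)$. By (9) and Lemma 1,

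$$\tfrac{d}{dt}\|\partial^\gamma f\|^2+c\|\partial^\gamma f\|_+^2\le C\sum_{n(\gamma')<n(\gamma)}\|\partial^{\gamma'}f\|_+^2+C\epsilon\|f\|_{Y_+}^2+C(\mathcal X+\delta^2).$$

Put $\mathcal Y=\sum_\gamma\tau_1^{n(\gamma)}\|\partial^\gamma f\|^2$. Choosing first $\tau_1$ and then $\epsilon$ small, we obtain

$$\mathcal Y'+c\,\mathcal Y\le C(\mathcal X+\delta^2).$$

Hence $\mathcal Y\le\mathcal Y(0)+C(\sup\mathcal X+\delta^2)$, and (18) completes the proof. ∎

## 5. Local existence and proof of the theorem

**Lemma 7.** *There are $t_0,C>0$ with the following property. Suppose $\epsilon_*$ and $A=N(0)+\delta$ are small, $F_0\ge0$, and $\partial_xE_0=\rho(F_0)$. Then (1) has a unique solution on $[0,t_0]$. It satisfies $F\ge0$, $N\le CA$ and $f\in L^2_tY_+$. The same holds from any initial time, with the same constants.*

*Proof.* **The linear problem.** Let $\sup(|\mathsf E|+|H-\mu|_0)$ be small, with $\mathsf E$ as in §2.4. The equation

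$$(T+\mathsf ED+\nu[H])h=S$$

has exactly one locally square-integrable solution with given initial value. It is given by Duhamel's formula along characteristics. Since $\nu[H]\ge c(1+|v|)$, (9) gives

$$\tfrac{d}{dt}\|h\|^2+c\|h\|_+^2\le C\|S\|_-^2. \tag{19}$$

This holds first for compactly supported data and sources, and then in general by density.

Suppose in addition that $\mathsf E$, $H-\bar M$ and $S$ are continuous in time in the $Y$ norms, that the first two are small in these norms, and that $\|h(0)\|_Y<\infty$. The derivatives of $\nu[\mu]$ are bounded. As in (6), the commutator of $\partial^\gamma$ with $T+\mathsf ED+\nu[H]$, applied to $h$, therefore has $\|\cdot\|_-$ norm at most $C\|h\|_Y$ plus a small multiple of $\|h\|_{Y_+}$. Hence

$$\tfrac{d}{dt}\|h\|_Y^2+c\|h\|_{Y_+}^2\le C\big(\|h\|_Y^2+\|S\|_Y^2\big). \tag{20}$$

To justify this for the $(x,v)$-derivatives, mollify the coefficients, approximate $h(0)$ and $S$ by test functions, and pass to the limit in the uniform estimate. Then $\partial_th$ is a locally square-integrable solution of the time-differentiated equation. The same argument, with one $(x,v)$-derivative, applies to it.

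**Iteration.** Start from $F^0(t)=F_0$, and define

$$E^n=E_0-\int_0^tj(F^n)\,dt',\qquad(T+E^nD+\nu[F^n])F^{n+1}=Q^+(F^n,F^n),\qquad F^{n+1}(0)=F_0 .$$

Duhamel's formula gives $F^n\ge0$. Each $\partial_tF^{n+1}(0)$ has the value prescribed by (1).

The function $f^{n+1}=F^{n+1}-\bar M$ solves the linear problem with source $\Sigma(f^n,E^n)$, where

$$\Sigma(f,E)=Q^+(\bar M+f,f)+Q^+(f,\bar M)-\nu[f]\bar M-ED\bar M-T\bar M .$$

For small arguments, Lemma 1(a), (6) and (8) give $\|\Sigma\|_Y\le C(\|f\|_Y+\|E\|_Y+\delta)$.

By Lemma 2, there is $C_1\ge2$ with $\|f^0\|_Y\le C_1A$ on $[0,1]$. For a small fixed $t_0$, (20) and induction yield

$$\sup_{[0,t_0]}\|f^n\|_Y\le C_1A,\qquad\sup_{[0,t_0]}\|E^n\|_Y\le CA,\qquad\int_0^{t_0}\|f^{n+1}\|_{Y_+}^2\,dt\le CA^2 .$$

For $n\ge1$, the difference $h^n=F^{n+1}-F^n$ solves the linear problem with zero data and source

$$Q^+(F^n,h^{n-1})+Q^+(h^{n-1},F^{n-1})-\nu[h^{n-1}]F^n-(E^n-E^{n-1})DF^n .$$

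The $\|\cdot\|_-$ norm of this source is at most $C(1+\|f^n\|_{Y_+})\sup_t\|h^{n-1}\|$. By (19),

$$\sup_t\|h^n\|^2\le C(t_0+A^2)\sup_t\|h^{n-1}\|^2 .$$

So the iteration converges when $t_0$ and $A$ are small. The limit is nonnegative, satisfies the same bounds, and solves the kinetic equation and (2). It is continuous in the $Y$ norms by §2.4. Conservation of charge gives $\partial_t(\partial_xE-\rho)=0$, so Poisson's equation holds.

**Uniqueness.** Any other solution satisfies (2). By continuity, it stays small for a short time after any instant at which it agrees with ours. Apply the difference estimate with that solution in the coefficients on the left, so that the factor $\|f\|_{Y_+}$ refers to ours. The two solutions agree on that short interval, and hence throughout. ∎

**Proof of the theorem.** By (8), $N(0)^2+\delta\le C\epsilon_0^2$. Fix $\epsilon$ as in Proposition 6, and take $\epsilon_*$ much smaller.

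Suppose the solution exists on $[0,t_1]$ with $N\le\epsilon$. Proposition 6 gives $N\le C\epsilon_0$ there, with $C$ independent of $t_1$. Lemma 7 then extends the solution to $[0,t_1+t_0]$, with $N\le C'\epsilon_0\le\epsilon$. By induction, the solution is global, unique and nonnegative. Proposition 6 and (8) give (3).

The function $\|\partial_xf\|^2$ is integrable on $[0,\infty)$. Its derivative is bounded, because $\|\partial_t\partial_xf\|\le N$. Hence $\|\partial_xf\|\to0$. It follows that

$$\sup_x|f|_0^2\le\|f\|\,\|\partial_xf\|\to0,\qquad\|E\|_\infty^4\le\|E\|^3\|\partial_x^2E\|\le C\|\partial_xf\|\to0 .$$

Finally, by Lemma 2, $w-w^R$ is bounded in $L^1$ and has Lipschitz constant at most $1/t$. So it tends to zero uniformly. This proves (4). ∎

## 6. The jump of the potential is not conserved

This section justifies the remark after the theorem. It is not used in the proof.

**Proposition 8.** *For every small $\delta$ there are data satisfying the hypotheses of the theorem, with $\phi(0,\cdot)=0$, such that $\phi(t,+\infty)\ne\phi(t,-\infty)$ for all small $t>0$.*

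*Proof.* Take $E_0=0$ and $F_0=M^r(0)+\zeta$. Here $\zeta(x,v)$ is small, smooth, compactly supported and odd in $v_1$, with $\int j(\zeta)\,dx\ne0$. The hypotheses of the theorem hold. The solution satisfies

$$(T+ED+\nu[F])f=\Sigma(f,E),\qquad|\Sigma|_0\le C(|f|_0+|E|+w_x).$$

Let $\chi=\min(1+\tau|x|,R)$ with $R\ge1$, and apply (19) to $\chi f$. The extra source satisfies $\|v_1\chi'f\|_-\le\tau\|\chi f\|_+$, so it is absorbed when $\tau$ is small. Using (2), we obtain

$$\tfrac{d}{dt}\big(\|\chi f\|^2+\|\chi E\|^2\big)\le C\big(\|\chi f\|^2+\|\chi E\|^2+\|\chi w_x\|^2\big),$$

uniformly in $R$.

Both $f(0)$ and $w_x$ decay exponentially in $x$, uniformly for $t\le1$. By Gronwall's inequality and the limit $R\to\infty$, $(1+|x|)j$ is bounded in $L^2_x$ on $[0,1]$. Since $j$ is continuous in $t$ with values in $L^2_x$, it is also continuous with values in $L^1_x$. By (2),

$$\phi(t,+\infty)-\phi(t,-\infty)=-\int E\,dx=\int_0^t\!\!\int j\,dx\,dt'=t\int j(\zeta)\,dx+o(t).\qquad∎$$

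## References

- [BD] M. Briant, E. Daus, *The Boltzmann equation for a multi-species mixture close to global equilibrium*, Arch. Ration. Mech. Anal. 222 (2016); arXiv:1601.00326.
- [CFK] J. Cheng, C. Faile, S. Krupa, *The unique limit of the Glimm–Lax construction for Sobolev data and obstructions to 1-d convex integration*, arXiv:2601.01349.
- [Da] C. Dafermos, *The second law of thermodynamics and stability*, Arch. Ration. Mech. Anal. 70 (1979).
- [Di] R. DiPerna, *Uniqueness of solutions to hyperbolic conservation laws*, Indiana Univ. Math. J. 28 (1979).
- [DJMZ] E. Daus, A. Jüngel, C. Mouhot, N. Zamponi, *Hypocoercivity for a linearized multi-species Boltzmann system*, arXiv:1504.05416.
- [DL1] R. Duan, S. Liu, *The Vlasov–Poisson–Boltzmann system for a disparate mass binary mixture*, J. Stat. Phys. 169 (2017). We refer to the version arXiv:1601.01051.
- [DL2] R. Duan, S. Liu, *Global stability of the rarefaction wave of the Vlasov–Poisson–Boltzmann system*, arXiv:1405.2522.
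- [DMS] J. Dolbeault, C. Mouhot, C. Schmeiser, *Hypocoercivity for linear kinetic equations conserving mass*, Trans. Amer. Math. Soc. 367 (2015).
- [DS] R. Duan, R. Strain, *Optimal time decay of the Vlasov–Poisson–Boltzmann system in $\mathbb R^3$*, Arch. Ration. Mech. Anal. 199 (2011).
- [Go] J. Goodman, *Nonlinear asymptotic stability of viscous shock profiles for conservation laws*, Arch. Ration. Mech. Anal. 95 (1986).
- [GPV] I. Gamba, V. Panferov, C. Villani, *Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation*, arXiv:math/0701081.
- [Gu] Y. Guo, *The Vlasov–Poisson–Boltzmann system near Maxwellians*, Comm. Pure Appl. Math. 55 (2002).
- [HJKL] L.-B. He, J.-C. Jiang, H.-W. Kuo, M.-H. Liang, *The $L^p$ estimate for the gain term of the Boltzmann collision operator and its application*, arXiv:2404.05517.
- [Ka] S. Kawashima, *The Boltzmann equation and thirteen moments*, Japan J. Appl. Math. 7 (1990).
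- [LWW] H. Li, T. Wang, Y. Wang, *Stability of the superposition of a viscous contact wave with two rarefaction waves to the bipolar Vlasov–Poisson–Boltzmann system*, arXiv:1710.03102.
- [LWYZ] H. Li, Y. Wang, T. Yang, M. Zhong, *Stability of nonlinear wave patterns to the bipolar Vlasov–Poisson–Boltzmann system*, Arch. Ration. Mech. Anal. 228 (2018), 39–127.
- [LYY] T.-P. Liu, T. Yang, S.-H. Yu, *Energy method for Boltzmann equation*, Physica D 188 (2004), 178–192.
- [LYYZ] T.-P. Liu, T. Yang, S.-H. Yu, H.-J. Zhao, *Nonlinear stability of rarefaction waves for the Boltzmann equation*, Arch. Ration. Mech. Anal. 181 (2006).
- [MN] A. Matsumura, K. Nishihara, *Asymptotics toward the rarefaction waves of the solutions of a one-dimensional model system for compressible viscous gas*, Japan J. Appl. Math. 3 (1986).
- [Mo] C. Mouhot, *Explicit coercivity estimates for the linearized Boltzmann and Landau operators*, Comm. Partial Differential Equations 31 (2006).
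- [MZ] C. Mascia, K. Zumbrun, *Spectral stability of weak relaxation shock profiles*, arXiv:0803.0520.
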